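\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\rH}{\mathbb H}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Wave maps between hyperbolic planes]{Failure of scattering to harmonic maps for wave maps between hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

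\begin{document}

\begin{abstract}
We disprove the general soliton resolution conjecture of Lawrie, Oh and Shahshahani for wave maps $\R\times\rH^2\to\rH^2$, which predicts that every finite-energy solution scatters to the harmonic map with the same values at infinity. We exhibit smooth data, constant outside a compact set, whose solutions are global and do not converge to the constant map, even locally. The obstruction to scattering persists under small perturbations without symmetry. We also construct time-periodic solutions which are stable under equivariant perturbations. The proofs rest on energy, trace and local energy estimates for the \textit{shifted} wave operator. As a byproduct, we obtain global regularity for localized equivariant data with arbitrary phase, and integrated local energy decay when their energy is less than $2\pi$.
\end{abstract}

\maketitle

\section{Introduction}

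The aim of this paper is to show that large solutions of the wave map equation
\begin{equation}\label{WM}
D_t\pa_tu=\operatorname{tr}D\nabla u,\qquad u:\R\times\rH^2\to\rH^2,\qquad (u,\pa_tu)|_{t=0}=(u_0,u_1),
\end{equation}
need not relax to a harmonic map. Here $D$ is the pull-back connection and $\nabla u$ is the spatial differential. To this end, we view the solution in a rotating frame of the target. In that frame the quadratic part of the energy is the energy of the shifted wave operator, and the negative curvature of the target has a focusing effect.

\subsection{Wave maps on the hyperbolic plane}
We use polar coordinates $(r,\theta)$ on the domain and polar coordinates $(\psi,\alpha)$ about a point $o$ of the target. The two metrics are
\[
dr^2+S^2d\theta^2,\quad S:=\sinh r,\qquad\text{and}\qquad d\psi^2+\sinh^2\psi\,d\alpha^2 .
\]
We write $B_R=\{r<R\}$. For a map $u$, the symbol $\psi$ also denotes the function $d(u,o)$. Integrals over subsets of $\rH^2$ are taken with respect to the area element.

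We call data \emph{localized} if they are smooth and equal to $(o,0)$ outside a compact set. The corresponding solutions conserve the energy, and also the charge associated with the Killing field $K=\pa_\alpha$:
\[
E=\frac12\int_{\rH^2}|u_t|^2+|\nabla u|^2,\qquad Q=\int_{\rH^2}\langle u_t,K(u)\rangle .
\]
The function $Z=e^{i\alpha}\sinh\psi$ is a global smooth coordinate on the target, and we identify data with pairs $(Z,Z_t)$ in $\cH:=H^1(\rH^2;\mathbb C)\times L^2(\rH^2;\mathbb C)$. The metric of the target is $|dZ|^2-(1+|Z|^2)^{-1}(\re\bar Z\,dZ)^2$, which has bounded continuous coefficients, and $Q=\int\im(\bar ZZ_t)$. Hence $E$ and $Q$ are continuous on $\cH$.

A map is \emph{equivariant} if $e^{-i\theta}Z$ does not depend on $\theta$. It is \emph{co-rotational} if, in addition, $e^{-i\theta}Z$ is real. In \cite{LOS1,LOS2,LOS3} the word equivariant refers to the second, smaller class.

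\subsection{The soliton resolution conjecture}
We first review what is known. On Minkowski space $\R^{1+2}$, smooth finite-energy wave maps into $\rH^2$ are global and scatter, by Krieger--Schlag \cite{KS}, Sterbenz--Tataru \cite{ST} and Tao \cite{Tao}. When the domain is $\rH^2$, there are many finite-energy harmonic maps, such as $P_\lambda(z)=\lambda z$, $0\le\lambda<1$, in the disc model. Lawrie--Oh--Shahshahani \cite{LOS1} proved that each $P_\lambda$ is asymptotically stable under small co-rotational perturbations. In \cite{LOS2} they removed the smallness assumption for $0\le\lambda\le0.57716$. Without symmetry, stability under small perturbations was proved by Li--Ma--Zhao \cite{LMZ} for small harmonic maps and by Li \cite{Li} for large ones.

For large data without symmetry, Lawrie--Oh--Shahshahani \cite[Section 1.2]{LOS3} conjectured that every finite-energy solution scatters to the harmonic map with the same boundary values. The following form of their conjecture is recorded in \cite[Conjecture 1.1]{LMZ}.

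\begin{conjecture}
Suppose that $(u_0,u_1)$ has finite energy and that $u_0$ agrees with a harmonic map $P:\rH^2\to\rH^2$ outside a compact set. Then the solution of \eqref{WM} scatters to $(P,0)$ as $t\to\infty$.
\end{conjecture}

In \cite{LOS2}, scattering means that the perturbation approaches a free wave in the energy norm. In \cite{LMZ}, the conclusion is uniform convergence to $P$. Either one implies that $d(u(t),P)\to0$ in $L^2_{\rm loc}$. Our main result shows that even this fails for the constant map $P=P_0\equiv o$.

\begin{theorem}\label{T1}
There exist localized equivariant data such that
\begin{equation}\label{cond}
|Q|>2E .
\end{equation}
For any localized data satisfying \eqref{cond}, the following hold.
\begin{enumerate}
\item[(i)] Throughout the lifespan of the solution, $M(t):=\sup_xd(u(t,x),o)$ satisfies
\[
\frac{\sinh M(t)}{M(t)}\ge\frac{|Q|}{2E}>1 .
\]
\item[(ii)] If the data are equivariant, then the solution is global and smooth, and there are $R,c>0$ with
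\[
\int_{B_R}d(u(t,\cdot),o)^2\ge c\qquad\text{for all }t\in\R .
\]
\end{enumerate}
In particular, the conjecture is false.
\end{theorem}

\begin{remark}
Condition \eqref{cond} is open in $\cH$, and part (i) assumes no symmetry. So uniform decay cannot be restored by passing to generic data. Co-rotational maps have $Q=0$, so there is no conflict with \cite{LOS2}. The proof uses the spectral gap of $\rH^2$ and has no counterpart on $\R^2$.
\end{remark}

\subsection{Rotating solitons}
We next identify solutions that any corrected conjecture must include. Let $X$ be the space of real radial functions $\psi\in H^1(\rH^2)$ with $\psi/S\in L^2(\rH^2)$. For $q>0$ and $\psi\in X\setminus\{0\}$, set
\[
\cD(\psi)=\int_{\rH^2}\psi_r^2+\frac{\sinh^2\psi}{S^2},\qquad
\cI(\psi)=\int_{\rH^2}\sinh^2\psi,\qquad
E_q(\psi)=\frac{\cD(\psi)}2+\frac{q^2}{2\cI(\psi)},
\]
and let $\mu(q)=\inf E_q$.

\begin{theorem}\label{T2}
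We have $\mu(q)<q/2$ for all sufficiently large $q$. Whenever $\mu(q)<q/2$, the following hold.
\begin{enumerate}
\item[(i)] $E_q$ has a nonnegative minimizer. Every such minimizer satisfies $0<\psi(r)\le Ce^{-r/2}$ for $r>0$, and
\[
Z(t,r,\theta)=e^{i(\theta+\omega t)}\sinh\psi(r),\qquad \omega:=q/\cI(\psi)\in(0,\tfrac12),
\]
is a smooth time-periodic wave map with energy $\mu(q)$ and charge $q$.
\item[(ii)] Let $\cG_q\subset\cH$ be the union of the orbits of these solutions. For every $\vep>0$ there is $\delta>0$ such that, if localized equivariant data lie within distance $\delta$ of $\cG_q$, then the solution lies within distance $\vep$ of $\cG_q$ for all $t\in\R$.
\end{enumerate}
\end{theorem}

Data as in (ii) are obtained by cutting off a periodic solution at a large radius.

Comparing energy with charge goes back to Coleman's Q-balls \cite{Col}; see Bellazzini--Benci--Bonanno--Micheletti \cite{BBBM} for Klein--Gordon equations. Our stability argument follows the scheme of Cazenave--Lions \cite{CL}. For wave maps, the closest results are those of Shatah--Tahvildar-Zadeh \cite{STZ2} and Shahshahani \cite{Sh}, who constructed stable time-periodic maps from closed surfaces of revolution into $\mathbb S^2$. Their domains are compact, so dispersion does not compete with these solutions.

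\subsection{Global existence and local energy estimates}
Both theorems use the first part of the next result. Its second part shows that local energy does decay below an explicit energy level.

\begin{theorem}\label{T3}
Consider \eqref{WM} with localized equivariant data.
\begin{enumerate}
\item[(i)] The solution is global and smooth.
\item[(ii)] If $E<2\pi$, then, with an absolute constant $C$,
\[
\int_\R\int_{\rH^2}\frac{|\nabla u|^2}{\cosh r}\,dt\le\frac{CE}{2\pi-E}.
\]
\end{enumerate}
\end{theorem}

Our linear local energy estimates use multipliers from the work of Dai--Wang \cite{DW} on small solutions of quasilinear shifted wave equations on $\rH^n$, $n\ge3$. They use the modified derivative $\pa_r+w$, with $w=\frac{n-1}2\coth r$, to make the shifted energy positive and to build local energy multipliers. A trace inequality then turns an energy bound into exponential decay in $r$. As a result, nonlinear terms are localized in space, and no decay in time is needed to handle them.

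A similar localization holds for large equivariant wave maps. The conserved quantity $2E-|Q|$ is a nonnegative shifted energy minus a superquadratic term, and the trace inequality confines that term to a fixed ball. This gives Theorem \ref{T1}(ii) and the compactness needed for Theorem \ref{T2}. Local energy estimates, combined with trace inequalities, give Theorem \ref{T3}. Although $n=2$ is excluded in \cite{DW}, the first angular mode on $\rH^2$ obeys the radial equation with $n=4$.

For co-rotational maps, Theorem \ref{T3}(i) is due to \cite{LOS2}. Our proof that energy does not concentrate adapts the arguments of Christodoulou--Tahvildar-Zadeh \cite{CTZ} and Shatah--Tahvildar-Zadeh \cite{STZ1}. The bilinear estimate in Section \ref{S5} is of div-curl type, as in Zhou \cite{Zh}. The weight $\tanh(r/2)$ in Section \ref{S6} is the Morawetz weight of Ionescu--Staffilani \cite{IS}.

\subsection{Nonconstant harmonic maps}
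The argument also has consequences for other boundary values.

\begin{theorem}\label{T4}
\begin{enumerate}
\item[(i)] Let $P:\rH^2\to\rH^2$ be any finite-energy harmonic map, and embed its target as a totally geodesic plane in $\rH^4$. There are $c>0$ and smooth data, equal to $(P,0)$ outside a compact set, for which the wave map into $\rH^4$ satisfies $\sup_xd(u(t,x),P(x))\ge c$ throughout its lifespan.
\item[(ii)] There are $c,E_0>0$ with the following property. For every $\lambda\in[0,1)$ and $T>0$, there are smooth data for \eqref{WM}, equal to $(P_\lambda,0)$ outside a unit ball and of energy at most $E(P_\lambda,0)+E_0$, such that $\sup_xd(u(t,x),P_\lambda(x))\ge c$ for every $t\in[0,T]$ in the lifespan.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) excludes, for every $\lambda$, a decay rate that depends only on the energy. We do not decide whether each individual perturbation of $P_\lambda$ with target $\rH^2$ scatters when $\lambda>0$. The co-rotational conjecture of \cite{LOS2} is also left open.
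\end{remark}

Section \ref{S2} contains the basic inequalities and identities. In Sections \ref{S3} and \ref{S4} we prove Theorems \ref{T1} and \ref{T2}, assuming Theorem \ref{T3}(i). Section \ref{S5} gives the linear estimates, and Section \ref{S6} proves Theorem \ref{T3}. Theorem \ref{T4} is proved in Section \ref{S7}. We write $a\lesssim b$ for $a\le Cb$.

\section{Preliminaries}\label{S2}

We use the standard local theory for semilinear wave systems; see \cite{SS}. Smooth data that agree with a static solution outside a compact set have a unique maximal smooth solution. It propagates at speed at most one, and it can be continued as long as its first derivatives stay bounded. Equivariance is preserved, by uniqueness. The charge is conserved because the current $\langle\pa^\nu u,K(u)\rangle$ is divergence free when $K$ is Killing.

\begin{lemma}
For real $\phi\in H^1(\rH^2)$,
\begin{equation}\label{gap}
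\int_{\rH^2}|\nabla\phi|^2-\frac{\phi^2}4
=\int_{\rH^2}\Big(\phi_r+\frac\phi2\tanh\frac r2\Big)^2+\frac{\phi_\theta^2}{S^2}+\frac{\phi^2}{4\cosh^2(r/2)}\ge0 .
\end{equation}
For $\psi\in X$ and $r>0$,
\begin{equation}\label{trace}
\cosh\psi(r)-1\le\frac1{4\pi}\int_{B_r}\psi_r^2+\frac{\sinh^2\psi}{S^2},\qquad
\psi(r)^2\le\frac{\cD(\psi)}{2\pi}\log\coth\frac r2 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{gap}, expand the square and integrate the cross term by parts, using $\pa_r(S\tanh\frac r2)=S$.

If $\psi\in X$, then $\pa_r(\psi^2)\in L^1(dr)$. So $\psi^2$ has limits at $0$ and $\infty$, and both vanish because $\psi/S$ and $\psi$ belong to $L^2(\rH^2)$. The first bound in \eqref{trace} follows by integrating $|\psi_r\sinh\psi|\le\frac S2(\psi_r^2+S^{-2}\sinh^2\psi)$ over $(0,r)$. The second follows from the Cauchy--Schwarz inequality on $(r,\infty)$, since $\int_r^\infty S^{-1}\,dr=\log\coth\frac r2$.
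\end{proof}

Set $W(\psi)=\sinh^2\psi-\psi^2$. By \eqref{trace}, with constants depending only on an upper bound for $\cD(\psi)$,
\begin{equation}\label{loc}
|\psi(r)|\le Ce^{-r/2},\qquad 0\le W(\psi)\le C\psi^4\le Ce^{-2r}.
\end{equation}
For an equivariant solution we have $\cD(\psi(t))\le2E$, so these bounds are uniform in time.

Now let $u$ be a smooth equivariant solution, and put $v(t,r)=u(t,r,0)$ and $F=\frac12\sinh^2\psi$. Then $v(t,0)=o$, and \eqref{WM} becomes
\begin{equation}\label{eqv}
D_tv_t-\frac1SD_r(Sv_r)+\frac{\nabla F(v)}{S^2}=0 .
\end{equation}
For functions on the target, $\nabla$ and $\nabla^2$ denote the gradient and Hessian there. We recall that $\nabla^2\cosh\psi=\cosh\psi\,\langle\cdot,\cdot\rangle$. Define
\[
e=\frac{|v_t|^2+|v_r|^2}2+\frac F{S^2},\qquad m=\langle v_t,v_r\rangle,\qquad \sigma=e-\frac{2F}{S^2},
\]
so that $E=2\pi\int_0^\infty Se\,dr$. Let $H=H(r)$ be a weight and $\Phi$ a smooth function on the target. Pairing \eqref{eqv} with $Sv_t$, $Hv_r$ and $S\nabla\Phi$ gives, respectively,
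\begin{align}
\pa_t(Se)-\pa_r(Sm)&=0,\label{id1}\\
\pa_t(Hm)-\pa_r(H\sigma)&=-\frac{H'}2\big(|v_t|^2+|v_r|^2\big)+H\coth r\,|v_r|^2+\Big(\frac H{S^2}\Big)'F,\label{id2}\\
\pa_t\big(S\pa_t\Phi(v)\big)-\pa_r\big(S\pa_r\Phi(v)\big)&=S\big(\nabla^2\Phi(v_t,v_t)-\nabla^2\Phi(v_r,v_r)\big)-\frac{\langle\nabla\Phi,\nabla F\rangle}S.\label{id3}
\end{align}

\section{Failure of scattering}\label{S3}

In this section we prove Theorem \ref{T1}. Since $|K|=\sinh\psi$, completing the square gives
\begin{equation}\label{rot}
2E\mp Q=\int_{\rH^2}\Big|u_t\mp\frac K2\Big|^2+\int_{\rH^2}\Big(|\nabla u|^2-\frac{\psi^2}4\Big)-\frac14\int_{\rH^2}W(\psi).
\end{equation}
The function $\psi$ is Lipschitz and compactly supported, and $|\nabla\psi|\le|\nabla u|$. By \eqref{gap}, the second integral is therefore nonnegative.

\subsection{Construction of the data}
Fix a nonzero, nonnegative $\varphi\in C_0^\infty((2,3))$. For $a>0$, take
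\[
u_0:\ (\psi,\alpha)=(a\varphi(r),\theta),\qquad u_1=\tfrac12K(u_0).
\]
These data are localized and equivariant. Since $S^{-2}<1/8$ for $r\ge2$, \eqref{rot} gives
\begin{equation}\label{data}
2E-Q=\cD(a\varphi)-\frac14\cI(a\varphi)\le a^2\int_{\rH^2}\varphi_r^2-\frac18\int_{\rH^2}\sinh^2(a\varphi).
\end{equation}
The last integral grows exponentially in $a$, so \eqref{cond} holds for all large $a$.

If equivariance is not required, we may take $\alpha=0$ and any nonzero, nonnegative $\varphi\in C_0^\infty(\rH^2)$. Then $2E-Q=\int a^2|\nabla\varphi|^2-\frac14\sinh^2(a\varphi)$. Hence \eqref{cond} can be achieved with data supported in any prescribed ball.

\subsection{Lower bounds}
As $s\mapsto s^{-1}\sinh s$ is increasing, \eqref{gap} yields
\begin{equation}\label{sup}
|Q|\le\|u_t\|_{L^2}\|\sinh\psi\|_{L^2}\le\frac{\sinh M(t)}{M(t)}\,\|u_t\|_{L^2}\cdot2\|\nabla\psi\|_{L^2}\le2E\,\frac{\sinh M(t)}{M(t)} .
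\end{equation}
This is (i).

For equivariant data, the solution is global by Theorem \ref{T3}(i). Let $\kappa=|Q|-2E>0$. By \eqref{rot}, $\int_{\rH^2}W(\psi(t))\ge4\kappa$ for all $t$. By \eqref{loc}, the region $r\ge R$ contributes at most $Ce^{-R}$ to this integral, where $C=C(E)$. Choose $R$ with $Ce^{-R}\le2\kappa$. Since $\psi$ is bounded in terms of $E$,
\[
2\kappa\le\int_{B_R}W(\psi(t))\le C(E)\int_{B_R}\psi(t)^2\qquad\text{for all }t\in\R .
\]
This proves (ii), and Theorem \ref{T1} follows.

\section{Existence and stability of rotating solitons}\label{S4}

Here we prove Theorem \ref{T2}. For $q=\cI(a\varphi)/2$ we have
\[
E_q(a\varphi)-\frac q2=\frac12\cD(a\varphi)-\frac18\cI(a\varphi).
\]
By \eqref{data}, this is negative for large $a$. Since $\cI(a\varphi)$ is continuous in $a$ and tends to infinity, $\mu(q)<q/2$ for all large $q$. From now on, fix any $q$ with $\mu(q)<q/2$.

\subsection{Compactness of minimizing sequences}
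\begin{lemma}\label{comp}
Let $\psi_k\ge0$ and $E_q(\psi_k)\to\mu(q)$. Then a subsequence converges to a minimizer $\psi$ in $H^1(\rH^2)$ and locally uniformly in $r>0$. Moreover, $\cI(\psi_k)\to\cI(\psi)$, $\cD(\psi_k)\to\cD(\psi)$, and $\cD(\psi)<\cI(\psi)/4$.
\end{lemma}

\begin{proof}
The sequence $\cD(\psi_k)$ is bounded, and $\cI(\psi_k)$ is bounded away from zero. By \eqref{gap} we may assume that $\psi_k\to\psi\in X$ weakly in $H^1$ and locally uniformly in $r>0$, and that $\|\psi_k-\psi\|_{L^2}^2\to\ell\ge0$. By \eqref{loc} and dominated convergence, $\int W(\psi_k)\to\int W(\psi)$. Hence
\[
\cI(\psi_k)\to J:=\cI(\psi)+\ell>0 .
\]
Applying \eqref{gap} to $\psi_k-\psi$, and Fatou's lemma to the second term of $\cD$, we get
\begin{equation}\label{low}
\mu(q)\ge\frac{\cD(\psi)}2+\frac\ell8+\frac{q^2}{2J}.
\end{equation}
If $\cD(\psi)\ge\cI(\psi)/4$, the right side is at least $J/8+q^2/(2J)\ge q/2$, which is impossible. So $\cD(\psi)<\cI(\psi)/4$, and in particular $\psi\ne0$.

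Define $\tilde\psi\in X$ by $\sinh\tilde\psi=s\sinh\psi$, where $s=(J/\cI(\psi))^{1/2}\ge1$. Then $\cI(\tilde\psi)=J$ and $|\tilde\psi_r|\le s|\psi_r|$. Thus $\cD(\tilde\psi)\le s^2\cD(\psi)$, and
\[
\mu(q)\le E_q(\tilde\psi)\le\frac{\cD(\psi)}2+\frac\ell2\,\frac{\cD(\psi)}{\cI(\psi)}+\frac{q^2}{2J}.
\]
Comparing with \eqref{low}, we find $\ell=0$. So $\psi$ is a minimizer and $\cD(\psi_k)\to\cD(\psi)$. Both terms of $\cD$ are lower semicontinuous along the sequence, so each of them converges. This gives strong convergence in $H^1$.
\end{proof}

\subsection{The periodic solutions}
Since $E_q(|\psi|)=E_q(\psi)$, the lemma provides a nonnegative minimizer. Any such minimizer solves
\begin{equation}\label{EL}
-\psi_{rr}-\coth r\,\psi_r+\Big(\frac1{S^2}-\omega^2\Big)\sinh\psi\cosh\psi=0,\qquad\omega=\frac q{\cI(\psi)} .
\end{equation}
It is therefore smooth for $r>0$, and positive there by uniqueness for ordinary differential equations. The decay follows from \eqref{loc}. Testing \eqref{EL} with $\tanh\psi\in X$ gives
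\[
\omega^2\cI(\psi)=\int_{\rH^2}\frac{\psi_r^2}{\cosh^2\psi}+\frac{\sinh^2\psi}{S^2}\le\cD(\psi)<\frac{\cI(\psi)}4,
\]
so $\omega<1/2$. The map $v=(\psi(r),\omega t)$ has $D_tv_t=-\omega^2\nabla F$, so \eqref{EL} is exactly \eqref{eqv}. Its charge is $\omega\cI(\psi)=q$ and its energy is $E_q(\psi)$.

It remains to check smoothness at $r=0$. The function $Z=e^{i\theta}\sinh\psi$ is continuous and belongs to $H^1$. Away from the origin it solves a system $\Delta Z=N(x,Z,\nabla Z)$, where $N$ is a quadratic polynomial in $\nabla Z$ with coefficients smooth in $(x,Z)$. A point has zero capacity, so $Z$ is a weak solution across the origin. Continuous $H^1$ solutions of such systems are smooth; see \cite[Chapter 8]{LU}. This proves (i).

\subsection{Stability}
By Lemma \ref{comp}, $\cG_q$ is compact in $\cH$. Suppose that (ii) fails. By Theorem \ref{T3}(i), the continuity of $E$ and $Q$, and their conservation, there is then a sequence of localized equivariant states $(u_k,\dot u_k)$ at distance at least $\vep$ from $\cG_q$, with energies $E_k\to\mu(q)$ and charges $q_k\to q$. Write $u_k=(\psi_k,\alpha_k)$ and $\omega_k=q_k/\cI(\psi_k)$. Then
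\[
E_k=E_{q_k}(\psi_k)+\frac12\|\dot u_k-\omega_kK\|_{L^2}^2+\frac12\|\sinh\psi_k\,\pa_r\alpha_k\|_{L^2}^2,
\]
where the last integrand is taken to be zero on $\{\psi_k=0\}$. In particular $\cI(\psi_k)$ is bounded away from zero, so $E_{q_k}(\psi_k)=E_q(\psi_k)+o(1)$. Hence $\psi_k$ is a minimizing sequence and the last two terms tend to zero.

Pass to a subsequence with limit $\psi$ as in Lemma \ref{comp}. Since $\psi>0$, we have $\pa_r\alpha_k\to0$ in $L^2_{\rm loc}((0,\infty))$. Along a further subsequence, $Z_k\to Z:=e^{i(\theta+\beta)}\sinh\psi$ pointwise for some constant $\beta$. The functions $\psi_k$ are uniformly bounded, so Lemma \ref{comp} gives
\[
\|Z_k\|_{H^1}^2=\cI(\psi_k)+\cD(\psi_k)+\int_{\rH^2}\sinh^2\psi_k\big((\pa_r\psi_k)^2+(\pa_r\alpha_k)^2\big)\to\|Z\|_{H^1}^2 .
\]
Thus $Z_k\to Z$ in $H^1$. Also $\dot Z_k-i\omega_kZ_k\to0$ in $L^2$, and $\omega_k\to q/\cI(\psi)$. So $(Z_k,\dot Z_k)$ converges to a point of $\cG_q$, a contradiction. Theorem \ref{T2} is proved.

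\section{Energy and local energy estimates for the shifted wave operator}\label{S5}

Call $g(t,r)$ \emph{admissible} if $g=S^{1/2}f$, where $fe^{i\theta}$ is a smooth complex function on spacetime whose support is compact on compact time intervals. Then $g=O(r^{3/2})$ and $g_r=O(r^{1/2})$ as $r\to0$. With $w=\frac12\coth r$, we have $g_r=S^{1/2}(\pa_r+w)f$, which is the modified derivative of \cite{DW}. Moreover,
\[
S^{1/2}\big(\pa_t^2-\Delta_{\rH^2}-\tfrac14\big)(fe^{i\theta})=e^{i\theta}Lg,\qquad L:=\pa_t^2-\pa_r^2+V,\qquad V:=\frac3{4S^2}.
\]
Norms of functions of $(t,r)$ are taken with respect to $dt$ and $dr$, with the time norm written first. We put $\pa_\pm=\pa_t\pm\pa_r$ and
\[
e[g]=\tfrac12\big(|g_t|^2+|g_r|^2+V|g|^2\big),\qquad m[g]=\re(g_t\bar g_r),\qquad \cE[g]=\int_0^\infty e[g]\,dr .
\]
On an interval $I=[t_0,t_1]$, define $\|g\|_Y=\cE[g](t_0)^{1/2}+\|Lg\|_{L^1L^2}$.

\begin{proposition}\label{lin}
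If $|I|\le1$ and $g,g_1,g_2$ are admissible, then
\begin{gather}
\sup_I\cE[g]^{1/2}+\|g/r\|_{L^\infty L^2}+\|r^{-1/2}g\|_{L^\infty L^\infty}\lesssim\|g\|_Y,\label{L1}\\
\|g/r\|_{L^2L^\infty}\lesssim\|g\|_Y,\label{L2}\\
\|\pa_+g_1\,\pa_-g_2\|_{L^2L^2}\lesssim\|g_1\|_Y\|g_2\|_Y.\label{L3}
\end{gather}
\end{proposition}

\subsection{Energy and local energy estimates}
Direct computation gives
\begin{equation}\label{laws}
\begin{aligned}
\pa_te[g]&=\pa_rm[g]+\re(\bar g_tLg),\\
\pa_tm[g]&=\pa_r\big(e[g]-V|g|^2\big)+\tfrac12V'|g|^2+\re(\bar g_rLg).
\end{aligned}
\end{equation}
The first identity bounds $\cE[g]$. Together with Hardy's inequality and $|g|\le r^{1/2}\|g_r\|_{L^2}$, it gives \eqref{L1}.

Multiply the second identity by a bounded weight $h(t,r)$ and integrate. There is no boundary term at $r=0$, and $V'<0$. So, for an interval $I$ of any length,
\begin{equation}\label{mult}
\int_I\int_0^\infty h_r\big(e[g]-V|g|^2\big)-h_t\,m[g]+\tfrac12h|V'||g|^2\,dr\,dt\lesssim\|h\|_{L^\infty}\|g\|_Y^2 .
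\end{equation}
The choice $h=1$ controls $\iint|V'||g|^2$, where $|V'|=2V\coth r\gtrsim r^{-3}$ for $r\le1$. Next take $h=r/(r+2^j)$ as in \cite{DW}, and note that $h_rV\le|V'|$. With $A_j=[2^{j-1},2^j]$ and $\|\cdot\|_j=\|\cdot\|_{L^2(\R\times A_j)}$, we conclude that solutions of $Lg=0$ satisfy
\begin{equation}\label{LE}
\sum_{j\le0}2^{-3j}\|g\|_j^2+\sup_j2^{-j}\big(\|g_t\|_j^2+\|g_r\|_j^2\big)\lesssim\cE[g].
\end{equation}

\subsection{The trace estimate}
We prove \eqref{L2}. By Duhamel's formula and Minkowski's inequality, we may assume that $Lg=0$ for all $t\in\R$. Since $|I|\le1$, the region $r\ge1$ is covered by \eqref{L1}. For $j\le0$ we use the elementary inequality
\begin{equation}\label{tr}
\|G\|_{L^2(\R;L^\infty(A_j))}^2\lesssim2^{-j}\|G\|_j^2+\|G\|_j\|G_r\|_j .
\end{equation}

Let $\Pi_k$ and $\Pi_{\le k}$ be smooth Littlewood--Paley projections in $t$ with even symbols. On solutions they act as the same functions of $(-\pa_r^2+V)^{1/2}$. By the spectral theorem, the numbers $c_k=\cE[\Pi_kg]^{1/2}$ satisfy $\sum c_k^2\lesssim\cE[g]$. Estimate \eqref{LE} applies to $\Pi_kg$, as one sees by truncating the convolution kernel. Hence
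\[
\|\pa_r\Pi_kg\|_j\lesssim2^{j/2}c_k,\qquad \|\Pi_kg\|_j\lesssim2^{-k}\|\pa_t\Pi_kg\|_j\lesssim2^{j/2-k}c_k .
\]
For $G=\Pi_{\le-j}g$, the equation $G_{rr}=G_{tt}+VG$ gives $\|G_{rr}\|_j\lesssim2^{-2j}\|g\|_j$. Interpolation on $A_j$ then gives $\|G_r\|_j\lesssim2^{-j}\|g\|_j$. Applying \eqref{tr} to each piece, we obtain
\[
\|g/r\|_{L^2(\R;L^\infty(A_j))}\lesssim2^{-3j/2}\|g\|_j+\sum_{k>-j}2^{-(j+k)/2}c_k .
\]
By \eqref{LE} and Young's inequality, the sum of the squares over $j\le0$ is $O(\cE[g])$. This proves \eqref{L2}.

\subsection{The bilinear estimate}
Write $e_i=e[g_i]$ and $m_i=m[g_i]$. Apply \eqref{mult} to $g_1$ with $h(t,r)=\int_0^re_2\,dr'$. Then $h\lesssim\|g_2\|_Y^2$ and $h_r=e_2$. By \eqref{laws}, $\|h_t-m_2\|_{L^1L^\infty}\lesssim\|g_2\|_Y^2$. Therefore
\[
\iint(e_1e_2-m_1m_2)\lesssim\|g_1\|_Y^2\|g_2\|_Y^2+\iint V|g_1|^2e_2\lesssim\|g_1\|_Y^2\|g_2\|_Y^2,
\]
where we used $V\le r^{-2}$ and \eqref{L2}. Since $e_i\pm m_i\ge\frac12|\pa_\pm g_i|^2$,
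\[
2(e_1e_2-m_1m_2)=(e_1+m_1)(e_2-m_2)+(e_1-m_1)(e_2+m_2)\ge\tfrac14|\pa_+g_1|^2|\pa_-g_2|^2 .
\]
This gives \eqref{L3} and finishes the proof of Proposition \ref{lin}.

\section{Global existence and local energy estimates for wave maps}\label{S6}

This section contains the proof of Theorem \ref{T3}. We use the disc coordinate on the target and write $e^{i\alpha}\tanh(\psi/2)=f(t,r)e^{i\theta}$.

\subsection{Regularity for small energy}
\begin{proposition}\label{small}
There are $\vep_0,\tau_0\in(0,1)$ such that any localized equivariant data which equal $(o,0)$ outside $B_1$ and have $E\le\vep_0$ give a smooth solution on $[0,\tau_0]$.
\end{proposition}

\begin{proof}
We work on an interval $[0,t_1]$ inside the lifespan, with $t_1\le\tau_0$, and prove bounds independent of $t_1$. There $f=0$ for $r\ge2$, and $|f|\le1/2$ by \eqref{trace}. The equation reads
\[
f_{tt}-f_{rr}-\coth r\,f_r+\frac f{S^2}=-\frac{2\bar f}{1-|f|^2}\Big(\pa_+f\,\pa_-f+\frac{f^2}{S^2}\Big).
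\]
For $g=S^{1/2}f$ it becomes
\begin{equation}\label{geq}
Lg=-\frac g4-\frac2{1-|f|^2}\,\frac{\bar g}S\,N(g,g),\qquad
N(g_1,g_2):=(\pa_+g_1-wg_1)(\pa_-g_2+wg_2)+\frac{g_1g_2}{S^2}.
\end{equation}
For $r\le2$ we have $w+S^{-1}\lesssim r^{-1}$. The term $\pa_+g_1\pa_-g_2$ is bounded in $L^2L^2$ by \eqref{L3}. Every other term of $N$ is a product of a factor in $L^2L^\infty$ and a factor in $L^\infty L^2$. So, for admissible functions supported in $r\le2$,
\begin{equation}\label{tri}
\|S^{-1}\bar g_0N(g_1,g_2)\|_{L^1L^2}\lesssim\|g_0\|_Y\|g_1\|_Y\|g_2\|_Y,\qquad \|g_0\|_{L^1L^2}\lesssim\tau_0\|g_0\|_Y .
\end{equation}
Since $\cE[g](0)\lesssim E$, we get $\|g\|_Y\lesssim\vep_0^{1/2}+\tau_0\|g\|_Y+\|g\|_Y^3$. For small $\vep_0$ and $\tau_0$, continuity in $t_1$ gives $\|g\|_Y\lesssim\vep_0^{1/2}$.

Now differentiate \eqref{geq} once and twice in $t$. Derivatives falling on $(1-|f|^2)^{-1}$ are handled by $\|\pa_t^kf\|_{L^\infty L^\infty}\lesssim\|\pa_t^kg\|_Y$, which follows from \eqref{L1}. By \eqref{tri},
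\begin{align*}
\|g_t\|_Y&\lesssim\cE[g_t](0)^{1/2}+(\tau_0+\vep_0)\|g_t\|_Y,\\
\|g_{tt}\|_Y&\lesssim\cE[g_{tt}](0)^{1/2}+(\tau_0+\vep_0)\|g_{tt}\|_Y+\|g_t\|_Y^2,
\end{align*}
with absolute constants. After decreasing $\vep_0$ and $\tau_0$, both norms are bounded in terms of the data. Hence $f_t$ and $f_{tt}$ are bounded, and so are $v_t$ and $D_tv_t$.

To bound the spatial derivatives, let $\zeta=v_r-S^{-1}\nabla\cosh\psi$. Since $\nabla F=\cosh\psi\,\nabla\cosh\psi$, equation \eqref{eqv} gives
\[
D_r(S\zeta)=SD_tv_t-\cosh\psi\,\zeta .
\]
Thus $\pa_r|S\zeta|\le CS$ almost everywhere. As $S\zeta$ vanishes at $r=0$, it follows that $|\zeta|\le Cr$. Taking the $\pa_\psi$ component, we get $\psi_r\ge\psi/S-Cr$ almost everywhere, that is, $\pa_r(\psi\coth\frac r2)\ge-C$ on $(0,2)$. Since $\psi(t,2)=0$, this gives $\psi\le Cr$. Hence $|v_r|$ and $S^{-1}\sinh\psi$ are bounded. All first derivatives of $u$ are now bounded, so the solution extends to $[0,\tau_0]$.
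\end{proof}

\subsection{Non-concentration of energy}
Let $u$ be a smooth solution on $[0,T)$, $T<\infty$, with localized equivariant data. Constants in this subsection may depend on $u$ and $T$. Define $\cA,\cB\ge0$ by
\[
\cA^2=S(e+m)=S\Big(\frac{|\pa_+v|^2}2+\frac F{S^2}\Big),\qquad
\cB^2=S(e-m)=S\Big(\frac{|\pa_-v|^2}2+\frac F{S^2}\Big).
\]
From \eqref{id1} and \eqref{id2} with $H=S$,
\[
\pa_-\cA^2=-\pa_+\cB^2=-\frac{\cosh r}2\langle\pa_+v,\pa_-v\rangle+\frac{\cosh r}{S^2}F-\frac2S\langle\nabla F,v_r\rangle .
\]
By \eqref{trace}, $|\nabla F|\le C\sqrt F$. So the right side is $O(\coth r\,\cA\cB)$, and
\begin{equation}\label{char}
|\pa_-\cA|\le C\coth r\,\cB,\qquad|\pa_+\cB|\le C\coth r\,\cA
\end{equation}
in the integrated sense along characteristics.

\begin{lemma}\label{nonc}
For every $\delta>0$, the first derivatives of $u$ are bounded on $\{0\le t<T,\ r\ge\delta\}$. Moreover,
\[
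E_{\rm c}(\tau):=\int_0^\tau(Se)(T-\tau,r)\,dr\to0\qquad\text{as }\tau\to0^+ .
\]
\end{lemma}

\begin{proof}
For the first claim, we may assume $\delta<T$. Put $t_0=T-\delta/2$. The region $\{t_0\le t<T,\ r\ge\delta/2+t-t_0\}$ contains the backward characteristics of its points down to time $t_0$, and $\coth r$ is bounded on it. Gronwall's inequality and \eqref{char} bound $\cA+\cB$ there.

For the second claim, regard $\cA$ and $\cB$ as functions of $\xi=T-t+r$ and $\eta=T-t-r$, so that $\pa_-=-2\pa_\xi$ and $\pa_+=-2\pa_\eta$. Let $b(\xi)=\cB(\xi,0)$. By \eqref{id1}, $E_{\rm c}'(\tau)=b(2\tau)^2$. Hence $E_{\rm c}$ is nondecreasing and $b\in L^2(0,T)$.

\emph{Step 1: the region $r\approx T-t$.} Fix $\vartheta\in(0,1)$. In the region $0<\xi\le T$, $0\le\eta\le\vartheta\xi$, we have $\coth r\le C/\xi$. So \eqref{char} gives
\[
\cB(\xi,\eta)\le b(\xi)+\frac C\xi\int_0^\eta\cA(\xi,\eta')\,d\eta',\qquad
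\cA(\xi,\eta)\le C+C\int_\xi^T\cB(\xi',\eta)\frac{d\xi'}{\xi'} .
\]
Combining these, we get
\[
\cA(\xi,\eta)\le a(\xi)+C_1\int_\xi^T\int_0^\eta\cA(\xi',\eta')\frac{d\eta'\,d\xi'}{\xi'^2},\qquad a(\xi):=C+C\int_\xi^Tb(\xi')\frac{d\xi'}{\xi'} .
\]
The function $a$ is nonincreasing, and $a(\xi)=o(\xi^{-1/2})$ as $\xi\to0$ because $b\in L^2$. Since $\cA$ is bounded on each rectangle $[\xi,T]\times[0,\eta]$, iteration yields
\[
\cA(\xi,\eta)\le a(\xi)\sum_{k\ge0}\frac{(C_1\eta/\xi)^k}{(k!)^2}\le Ca(\xi),\qquad \cB(\xi,\eta)\le b(\xi)+Ca(\xi).
\]
Given $\delta\in(0,1)$, take $\vartheta=(1-\delta)/(1+\delta)$. Then
\[
\int_{\delta\tau}^\tau(Se)(T-\tau,r)\,dr\le C_\delta\int_\tau^{2\tau}(a^2+b^2)\,d\xi\to0 .
\]
As $\delta$ is arbitrary and the energy is bounded,
\begin{equation}\label{mom}
\int_0^\tau r\,(Se)(T-\tau,r)\,dr=o(\tau).
\end{equation}

\emph{Step 2: the whole cone.} Taking $H=S^2$ in \eqref{id2} and $\Phi=\cosh\psi$ in \eqref{id3}, we have
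\begin{align*}
\pa_t(S^2m)-\pa_r(S^2\sigma)&=-S\cosh r\,|v_t|^2,\\
\pa_t(S\pa_t\cosh\psi)-\pa_r(S\pa_r\cosh\psi)&=S\cosh\psi\Big(|v_t|^2-|v_r|^2-\frac{2F}{S^2}\Big).
\end{align*}
For $r\le1$, the four quantities differentiated on the left are $O(rSe)$. Let $0\le\chi\le1$ be smooth, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. Multiply both identities by $\chi(r/\tau)$ and integrate over $T-2\tau\le t\le T-\tau$, $r>0$. By \eqref{mom}, the left sides contribute $o(\tau)$.

The first identity then gives $\iint\chi S|v_t|^2=o(\tau)$. Since $1\le\cosh\psi\le C$, the second gives $\iint\chi Se=o(\tau)$. The part of the cone with $r\ge\tau/2$ also contributes $o(\tau)$, by \eqref{mom}. Therefore $\tau E_{\rm c}(\tau)\le\int_\tau^{2\tau}E_{\rm c}(\tau')\,d\tau'=o(\tau)$.
\end{proof}

\subsection{Global existence}
Suppose that the forward lifespan $T$ is finite, and let $\vep>0$ be small. By Lemma \ref{nonc}, there are $\tau<\min(\tau_0,\frac14,T)$ and radii $\tau<\rho'<\rho<2\tau$ such that the energy in $B_\rho$ at time $t_0=T-\tau$ is at most $\vep$. By \eqref{trace}, $|f(t_0,r)|^2\lesssim\vep$ for $r\le\rho$.

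Choose a smooth function $\gamma$ with $\gamma(r)=r$ on $[0,\rho']$, $0\le\gamma'\le1$, and $\gamma'=0$ on $[\rho,\infty)$. Consider the data
\[
\tilde f_0(r)=\chi\Big(\frac r{2\rho}\Big)f(t_0,\gamma(r)),\qquad\tilde f_1(r)=\gamma'(r)f_t(t_0,r).
\]
They define localized equivariant data which are supported in $B_1$ and agree with $(u,u_t)(t_0)$ on $B_{\rho'}$. On $[\rho',2\rho]$, both $r$ and $\gamma(r)$ are comparable to $\rho$, so their energy is at most $C\vep$ with $C$ absolute.

If $C\vep\le\vep_0$, Proposition \ref{small} gives a smooth solution with these data on $[t_0,T]$. By finite speed of propagation, it equals $u$ for $t_0\le t<T$ and $r\le\rho'-\tau$. Together with the first part of Lemma \ref{nonc}, this bounds the first derivatives of $u$ on $[0,T)\times\rH^2$, contradicting the maximality of $T$. Negative times follow by time reversal. This proves Theorem \ref{T3}(i).

\subsection{Local energy decay below $2\pi$}
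Take $H=\cosh r-1$ in \eqref{id2} and $\Phi=\frac12\log\cosh\psi$ in \eqref{id3}. Here $H'=S$, $H/S^2=(1+\cosh r)^{-1}$, $2\nabla^2\Phi=\langle\cdot,\cdot\rangle-\tanh^2\psi\,d\psi^2$ and $\langle\nabla\Phi,\nabla F\rangle=F$. Set
\[
\mathcal J(t)=\int_0^\infty\Big(m\tanh\frac r2+\frac12\psi_t\tanh\psi\Big)S\,dr .
\]
By \eqref{gap}, $|\mathcal J|\lesssim E$. Adding the two identities and integrating in $r$, we find
\[
-\mathcal J'=\int_0^\infty\Big(\frac{|v_r|^2}{1+\cosh r}+\frac{\tanh^2\psi}2(\psi_t^2-\psi_r^2)+\frac F{S^2}+\frac F{(1+\cosh r)^2}\Big)S\,dr .
\]
Let $y=\tanh^2(r/2)$, so that $1-y=2/(1+\cosh r)$. Since $|\psi_r|\le|v_r|$,
\begin{equation}\label{mor}
-\mathcal J'\ge\int_0^\infty\Big(\frac{\cosh^{-2}\psi-y}2|v_r|^2+\frac F{S^2}\Big)S\,dr .
\end{equation}
Put $\nu=E/(2\pi)<1$. The trace inequalities \eqref{trace} give $\cosh\psi\le2$ and $\cosh^2\psi\le e^{\psi^2}\le y^{-\nu}$. If $y\le1/8$, the first bound gives $\cosh^{-2}\psi-y\ge1/8$. If $y\ge1/8$, the second gives
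\[
\cosh^{-2}\psi-y\ge y^\nu(1-y^{1-\nu})\ge\tfrac18(1-\nu)(1-y).
\]
As $|\nabla u|^2=|v_r|^2+2F/S^2$, the right side of \eqref{mor} is at least $c(1-\nu)\int_{\rH^2}|\nabla u|^2/\cosh r$. Integrating in time proves Theorem \ref{T3}(ii).

\section{Perturbations of nonconstant harmonic maps}\label{S7}

\subsection{Proof of Theorem \ref{T4}(i)}
In Fermi coordinates $(\psi,\alpha,p)$ about a totally geodesic plane $\Sigma$, the metric of $\rH^4$ is $d\psi^2+\sinh^2\psi\,d\alpha^2+\cosh^2\psi\,g_\Sigma$. The Killing field $K=\pa_\alpha$ vanishes on $\Sigma$. So the charge $Q$ is finite and conserved for solutions equal to $P$ outside a compact set.

Energy is convex along geodesic homotopies in $\Sigma$. Hence $P$ minimizes it under compactly supported changes, and $\int|\nabla p|^2\ge\int|\nabla P|^2$. It follows that
\[
E':=E-E(P,0)\ge\frac12\int_{\rH^2}|u_t|^2+|\nabla\psi|^2 .
\]
Thus \eqref{sup} holds with $E'$ in place of $E$ and with $M(t)=\sup_x\psi(t,x)$.

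Since $P$ has finite energy, $|\nabla P|^2<1/8$ on some ball. Let $\varphi\ge0$ be a nonzero smooth function supported in that ball. For $u_0=(a\varphi,0,P)$ and $u_1=K(u_0)/2$,
\[
2E'-Q=\int_{\rH^2}a^2|\nabla\varphi|^2+\Big(|\nabla P|^2-\frac14\Big)\sinh^2(a\varphi),
\]
which is negative for large $a$. Then $M(t)\ge c>0$, and the claim follows from $d(u,P)\ge\psi$.

\subsection{Proof of Theorem \ref{T4}(ii)}
By Section \ref{S3}, we may fix localized data $(Z_0,Z_1)$ supported in $B_1$, with energy $E_*$ and charge $Q_*>2E_*$. Let $B=B_{T+2}$ and $\vep>0$. Since $|\nabla P_\lambda|\to0$ at infinity, we can compose $P_\lambda$ with isometries of the domain and target to obtain a harmonic map $P$ with $|\nabla P|+d(P,o)\le\vep$ on $B$. Let $Z_P$ be its coordinate, and take the data $(Z_0+Z_P,Z_1)$. Below, $o(1)$ refers to $\vep\to0$ with $T$ fixed, uniformly for $t\in[0,T]$ in the lifespan.

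For such $t$, the solution equals $P$ near $\pa B$. So the energy in $B$ is constant and equals $E_*+o(1)$. The flux of charge through $\pa B$ is $O(\vep^2)$, so the charge in $B$ is $Q_*+o(1)$. Applying \eqref{gap} to $(\psi-\vep)_+$, extended by zero outside $B$, gives $\|\psi\|_{L^2(B)}\le2\|\nabla u\|_{L^2(B)}+o(1)$. Arguing as in \eqref{sup}, with $M(t)=\sup_B\psi(t)$, we get
\[
Q_*-o(1)\le\big(2E_*+o(1)\big)\frac{\sinh M(t)}{M(t)} .
\]
For small $\vep$, this gives $M(t)\ge2c$, where $c>0$ depends only on $Q_*/E_*$. Hence $\sup_xd(u(t,x),P(x))\ge2c-\vep\ge c$, and the total energy is at most $E(P_\lambda,0)+E_*+1$. Undoing the isometries completes the proof, with $E_0=E_*+1$.

\end{document}
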